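\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\map}{\mathfrak m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sN}{\mathsf N}
\newcommand{\sO}{\mathsf O}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
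\numberwithin{equation}{section}

\title{\textsc{Slicing random planar maps at heights\\ with an unconditioned random walk}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Budd, Curien and Kortchemski showed that the cycles obtained by slicing at heights a Boltzmann planar map with large degrees have a self-similar growth-fragmentation as their scaling limit. We give a short and complete proof of this theorem for finite, pointed and infinite maps. Its main ingredient is an exact formula which expresses the duration of a layer of the peeling process as a first passage time. Apart from classical enumeration results and the transition probabilities of the peeling, we essentially use the law of large numbers, the invariance principle for an unconditioned random walk and Doob's inequality. The convergence is obtained in $\ell^q$ for every $q>\theta+1/2$, where $\theta\in(1,3/2)$ is the stable index; it was originally stated for $q=\theta+3/2$.
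\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

Take a random planar map with a long boundary and cut it at a given distance from the boundary. The cut consists of cycles, which grow, shrink and split as the distance increases. For Boltzmann triangulations, Bertoin, Curien and Kortchemski \cite{BCK} proved that the lengths of these cycles converge after rescaling to a growth-fragmentation in the sense of Bertoin \cite{Ber}. Bertoin, Budd, Curien and Kortchemski \cite[Theorem 6.8]{BBCK} then treated the dual distance on maps with large faces, and found a family of limits indexed by $\theta\in(1,3/2)$. This second theorem is the subject of the present work.

The proof in \cite{BBCK} has several stages. The perimeter of a distinguished cycle is handled by invariance principles for conditioned random walks \cite{CC}. Its limit is identified through spinal decompositions and hypergeometric L\'evy processes. Peeling time is converted into height by the method of Curien and Le Gall \cite{CLG} and of Budd and Curien \cite{BC}, and the cutoff estimates of \cite{BCK} are finally adapted. The last two stages are only sketched in \cite{BBCK}.

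General invariance principles have since been obtained by Dadoun \cite{Dad}, for Markov branching processes whose small particles are frozen, and by Bertoin, Curien and Riera \cite{BCR}, for decorated trees. To use such a result here, one must still analyse the height along a cycle. We also refer to Kammerer \cite{Kam} for the boundary case $\theta=1$, and to Curien's lecture notes \cite{Cur} for background. None of these scaling limits is used below, and neither is any result proved in \cite{BBCK}.

\subsection{Description of the main results}

Let $\bL(r)$ be the ranked sequence of the half-lengths of the cycles at height $r$ in a map of perimeter $2\ell$. Theorem~\ref{thm:main} states that $\ell^{-1}\bL(\lfloor\ell^{\theta-1}t\rfloor)$ converges, as a process in $t$, to the growth-fragmentation of \cite{BBCK}, and to its two tilted versions when the map is infinite or pointed. The proof rests on the following observations.

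\paragraph{A layer is a first passage time.} During one layer of the peeling, the number of edges at the next height obeys Lindley's recursion for a queue. Solving it gives the duration of the layer exactly, in terms of two sums $A_n$ and $B_n$ of functions of the peeling steps (Lemma~\ref{lem:layer}). For independent steps, the law of large numbers then gives the speed of the height. To our knowledge this formula has not been used before. It replaces the analysis of the height in \cite{CLG,BC}.

\paragraph{One unconditioned walk suffices.} Until it becomes small, the locally largest cycle has a bounded density with respect to a random walk with independent steps. Its perimeter and its height therefore converge together (Proposition~\ref{prop:cell}), and two beta integrals identify the limit (Lemma~\ref{lem:kappa}). The density itself is not new. It comes from the transition probabilities in \cite{BBCK,Cur}, and its continuous counterpart is used by Le Gall and Riera \cite{LGR}, A\"id\'ekon and Da Silva \cite{ADS} and Da Silva \cite{DS}.

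\paragraph{The two martingales give the cutoff.} The cycle and area martingales of \cite{BCK,BBCK} involve powers of the perimeters whose exponents differ by one. The first shows that small holes have no large descendant, and the second bounds the total contribution of small holes (Lemma~\ref{lem:cutoff}). The infinite and pointed cases then follow from Fatou's lemma, with no spine. The discrete cell system, and the way we assemble finitely many cells, are taken from \cite{BCK,Dad}.

\medskip
Convergence of processes always refers to the Skorokhod $J_1$ topology, and $C$ denotes a finite positive constant which depends only on the model and may change from line to line.

\section{A distinguished cell system and its martingales}

In this section we construct the limiting processes. We fix $\theta\in(1,3/2)$ and set
\[\omega_-=\theta+\tfrac12,\qquad \omega_+=\theta+\tfrac32,\qquad c_\theta=\Gamma(1+\theta)/\pi .\]

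\subsection{The cell process}

Consider the measures
\begin{align*}
\Pi(\d y)&=c_\theta\big(\one_{y<0}-\cos(\pi\theta)\one_{y>0}\big)\,|y|^{-1-\theta}\,\d y,\\
\nu_\theta(\d x)&=c_\theta\big(\one_{1/2<x<1}-\cos(\pi\theta)\one_{x>1}\big)\,|x(1-x)|^{-1-\theta}\,\d x,
\end{align*}
and define, for $q<2\theta+1$,
\[\Psi(q)=\int_\R\Big((1+y)^{q-\theta-1}\one_{y>-1/2}-1-(q-\theta-1)y\Big)\Pi(\d y).\]
The change of variables $x=1+y$ shows that $\Psi(q)$ differs from $\int(x^q-1+q(1-x))\,\nu_\theta(\d x)$ by an affine function of $q$.

\begin{lemma}\label{lem:kappa}
We have $\Psi(0)=0$ and, for $\theta<q<2\theta+1$,
\begin{equation}\label{eq:kappa}
\kappa(q):=\Psi(q)+\int_{1/2}^1(1-x)^q\,\nu_\theta(\d x)=\frac{\cos(\pi(q-\theta))}{\pi}\,\Gamma(q-\theta)\,\Gamma(1+2\theta-q).
\end{equation}
\end{lemma}

\begin{proof}
With $y=-x$, the integral in \eqref{eq:kappa} equals $\int_{-1}^{-1/2}(1+y)^{q-\theta-1}\Pi(\d y)$. Adding it to $\Psi(q)$ thus replaces $\one_{y>-1/2}$ by $\one_{y>-1}$. The contributions of $y<0$ and $y>0$ are then beta integrals, continued to the argument $-\theta\in(-2,-1)$ by subtraction of two Taylor terms:
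\[\kappa(q)=c_\theta\big(\mathrm B(-\theta,q-\theta)-\cos(\pi\theta)\,\mathrm B(-\theta,1+2\theta-q)\big),\qquad \mathrm B(a,b)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}.\]
By the reflection formula, this equals $\pi^{-1}\Gamma(q-\theta)\Gamma(1+2\theta-q)$ times
\[\frac{\cos(\pi\theta)\sin(\pi(q-\theta))-\sin(\pi(q-2\theta))}{\sin(\pi\theta)}=\cos(\pi(q-\theta)),\]
which proves \eqref{eq:kappa}.

Next, let $\mathrm B_{1/2}(a,b)$ be the meromorphic continuation of $\int_0^{1/2}z^{a-1}(1-z)^{b-1}\d z$. By symmetry, $\mathrm B_{1/2}(a,a)=\frac12\mathrm B(a,a)$. The integral in \eqref{eq:kappa} is $c_\theta\mathrm B_{1/2}(q-\theta,-\theta)$, so continuing \eqref{eq:kappa} to $q=0$ gives
\[\Psi(0)=\pi^{-1}\cos(\pi\theta)\Gamma(-\theta)\Gamma(1+2\theta)-\tfrac12c_\theta\mathrm B(-\theta,-\theta).\]
This vanishes, again by the reflection formula.
\end{proof}

Thus $\Psi$ is the Laplace exponent of a L\'evy process $\xi$ without killing, whose L\'evy measure is the image of $\nu_\theta$ by the logarithm. The right-hand side of \eqref{eq:kappa} can be rewritten as
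\[\frac{\cos(\pi(q-\theta))}{\sin(\pi(q-2\theta))}\cdot\frac{\Gamma(q-\theta)}{\Gamma(q-2\theta)}.\]
Hence $\kappa$ and $\Psi$ are the functions called $\kappa_\theta$ and $\Psi_\theta$ in \cite[Sec.~5]{BBCK}. The function $\kappa$ vanishes at $\omega_\pm$ and is negative between them. By convexity $\Psi<0$ on $(0,\omega_+]$, and $\xi$ drifts to $-\infty$.

The \emph{cell process} $X$ started from $x>0$, whose law we denote by $P_x$, is defined by
\[X\Big(\int_0^t\big(x\e^{\xi(s)}\big)^{\theta-1}\d s\Big)=x\e^{\xi(t)},\qquad t\ge0.\]
It reaches $0$ continuously in finite time, and we let it stay there. It has no fixed jump time. Almost surely it has infinitely many negative jumps, with distinct absolute sizes $y_1>y_2>\cdots$, and we denote their times by $\sigma_1,\sigma_2,\dots$

We next relate $X$ to the centred stable L\'evy process $\Upsilon$ with L\'evy measure $\Pi$, started from $x$. For $0<\eps<x$, put
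\[\tau=\inf\{t:\Upsilon(t)<\eps\},\qquad I(t)=\int_0^t\frac{\d s}{\Upsilon(s)\vee\eps},\qquad G=\{\Upsilon(t)>\Upsilon(t-)/2\text{ for all }t\le\tau\}.\]
Almost surely $\tau<\infty$. Moreover $I$ is a homeomorphism of $\R_+$, since $\Upsilon(t)=o(t)$.

\begin{lemma}\label{lem:density}
Under the measure with density $\one_G\,(\Upsilon(\tau)/x)^{-\theta-1}$, the process $\Upsilon(I^{-1}(\cdot)\wedge\tau)$ is distributed as $X$ under $P_x$, stopped when it enters $(0,\eps)$.
\end{lemma}

\begin{proof}
Kill $\Upsilon$ at the first time $t$ such that $\Upsilon(t)\le\Upsilon(t-)/2$. This gives a positive self-similar Markov process, with generator
\[\varphi\longmapsto z^{-\theta}\int_\R\big(\varphi(z+zy)\one_{y>-1/2}-\varphi(z)-zy\varphi'(z)\big)\Pi(\d y).\]
By Lamperti's theorem \cite{Lam}, it equals $x\e^{\xi^*(t)}$ at time $\int_0^t(x\e^{\xi^*(s)})^\theta\d s$, for some killed L\'evy process $\xi^*$. Taking $\varphi(z)=z^q$ shows that the Laplace exponent of $\xi^*$ is $\Psi(q+\theta+1)$.

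Since $\Psi(0)=0$, the process $\e^{-(\theta+1)\xi^*}$, set to $0$ after the killing, is a martingale, and the associated Esscher transform of $\xi^*$ is $\xi$. We apply this change of measure at the first passage below $\ln(\eps/x)$, which is almost surely finite for $\xi$. Up to that time, the clock $I$ equals $\int_0^t(x\e^{\xi^*(s)})^{\theta-1}\d s$, as in the definition of $X$.
\end{proof}

\subsection{The growth-fragmentation and its two tilts}

Let $\U=\bigcup_{n\ge0}\N^n$, with $\N=\{1,2,\dots\}$, and let $|u|$ be the generation of $u\in\U$. The cell $\cX_\varnothing$ has law $P_1$ and birth time $b_\varnothing=0$. Given the cells of generation at most $|u|$, if the $i$-th largest negative jump of $\cX_u$ has size $y$ and occurs at age $\sigma$, then $\cX_{ui}$ has law $P_y$ and birth time $b_{ui}=b_u+\sigma$. The cells of one generation are conditionally independent, and $\cX_u=0$ on $(-\infty,0)$. We write $\mathcal P$ and $\mathcal E$ for the corresponding probability and expectation.

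The growth-fragmentation $\bX(t)=(X_1(t),X_2(t),\dots)$ is the decreasing rearrangement of the family $(\cX_u(t-b_u))_{u\in\U}$. It is the process $\bX^{(1-\theta)}_\theta$ of \cite{BBCK}. We define $\bX^k$ in the same way, using only the labels in the finite set $\U_k=\bigcup_{n\le k}\{1,\dots,k\}^n$.

For $\omega_-\le q\le\omega_+$, the compensation formula gives
\[m(q):=E_1\Big[\sum_i y_i^q\Big]=(\kappa(q)-\Psi(q))\int_0^\infty\e^{t\Psi(q)}\d t=1-\frac{\kappa(q)}{\Psi(q)}.\]
So $m(\omega_\pm)=1$, and $m<1$ on $(\omega_-,\omega_+)$. As $\e^{\omega_+\xi}$ is a supermartingale, we have $P_1(\sup X>z)\le z^{-\omega_+}$. Therefore $\mathcal E[\sum_u\sup\cX_u^q]=E_1[\sup X^q]\sum_{n\ge0} m(q)^n$ is finite for $q\in(\omega_-,\omega_+)$, and
\begin{equation}\label{eq:summable}
\sum_{u\in\U}\,\sup_s\cX_u(s)^q<\infty\quad\text{a.s., for every }q>\omega_-.
\end{equation}
Let $\ell^\downarrow_q$ be the space of non-increasing non-negative sequences in $\ell^q$, with the norm $\|\cdot\|_q$. Decreasing rearrangement is a contraction in $\ell^q$, so \eqref{eq:summable} shows that $\bX^k\to\bX$ in $\ell_q^\downarrow$, uniformly in time. In particular $\bX$ is c\`adl\`ag and has no fixed jump time.

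Let $\mathcal G_n$ be the $\sigma$-field generated by the cells of generation at most $n$. Since $m(\omega_\pm)=1$, the sequences
\[\cM^\pm(n)=\sum_{|u|=n+1}\cX_u(0)^{\omega_\pm}\]
are $(\mathcal G_n)$-martingales with mean one. Let $\mathcal P^\pm$ be the law of the cell system which has density $\cM^\pm(n)$ with respect to $\mathcal P$ on each $\mathcal G_n$. As in \cite{BBCK}, we denote by $\P_1$, $\P_1^+$ and $\P_1^-$ the laws of $\bX$ under $\mathcal P$, $\mathcal P^+$ and $\mathcal P^-$. We shall see in Sec.~\ref{sec:proof} that $\cM^-$ is uniformly integrable, so that $\mathcal P^-=\cM^-(\infty)\cdot\mathcal P$. For $\mathcal P^+$ we need the next lemma, whose proof adapts an argument of \cite[Sec.~3.3]{BBCK}.

\begin{lemma}\label{lem:plus}
On $\sigma(\bX(s):s\le t)$, the law $\mathcal P^+$ has density $M^+(t)=\sum_iX_i(t)^{\omega_+}$ with respect to $\mathcal P$.
\end{lemma}

\begin{proof}
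Let $\mathcal H_n\subset\mathcal G_n$ record the genealogy and the evolution up to time $t$ of the cells of generation at most $n$, without their labels. Group the cells of generation $n+1$ born after time $t$ according to their last ancestor born by time $t$. The Markov property and $m(\omega_+)=1$ give
\begin{equation}\label{eq:cond}
\mathcal E[\cM^+(n)\mid\mathcal H_n]=\sum_{|u|\le n}\cX_u(t-b_u)^{\omega_+}+R_n,\qquad R_n=\sum_{|u|=n+1}\cX_u(0)^{\omega_+}\one_{b_u\le t}.
\end{equation}
Let $(Y_j,\Sigma_j)_{j\ge1}$ be independent pairs with law $E_1[\sum_iy_i^{\omega_+}\delta_{(y_i,\sigma_i)}]$. By scaling and induction on $n$,
\[\mathcal E[R_n]=\P\Big(\sum_{j=0}^n(Y_1\cdots Y_j)^{\theta-1}\Sigma_{j+1}\le t\Big).\]
Since $\E[Y_1^{-1/2}]=m(\theta+1)<1$, the product $Y_1\cdots Y_j$ tends to infinity almost surely. The $\Sigma_j$ are positive, so the series diverges and $\mathcal E[R_n]\to0$. Hence \eqref{eq:cond} converges in $L^1$ to $M^+(t)$. It follows that $\mathcal P^+=M^+(t)\cdot\mathcal P$ on every $\mathcal H_k$, and thus on $\bigvee_k\mathcal H_k$.
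\end{proof}

\section{Peeling of Boltzmann planar maps}

We now recall the model and the facts about it that we borrow. We then derive the discrete estimates needed later.

\subsection{The model}

Maps are planar, rooted and bipartite, and $|\map|$ is the number of vertices of $\map$. Given non-negative weights $\mathbf q=(q_k)_{k\ge1}$, the weight of a map is the product of the $q_{\deg(f)/2}$ over its faces $f$ other than the root face. Let $W^{(p)}$ be the total weight of the maps whose root face has degree $2p$, with $W^{(0)}=1$ for the map reduced to a vertex. Let $W^{(p)}_\bullet$ be the same sum with an extra factor $|\map|$.

The Boltzmann law $\P^{(\ell)}$ is obtained by normalising the weights by $W^{(\ell)}$. The pointed law $\P_\bullet^{(\ell)}$ is its version biased by $|\map|$; the marked vertex will play no role. The infinite law $\P_\infty^{(\ell)}$ is the local limit of $\P^{(\ell)}(\,\cdot\mid|\map|=n)$ as $n\to\infty$.

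As in \cite[Sec.~6.1]{BBCK}, we assume that $\mathbf q$ is admissible, critical and non-generic, with
\[q_k\sim c\,\gamma^{k-1}k^{-1-\theta}\qquad(k\to\infty)\]
for some $c,\gamma>0$. Put $w(p)=\gamma^pW^{(p)}$ and, for $k,p\ge0$,
\[\nu(k)=q_{k+1}\gamma^{-k},\qquad \nu(-k-1)=2\gamma w(k),\qquad h^-(p)=4^{-p}\binom{2p}p,\qquad h^+(p)=2p\,h^-(p),\]
with $h^\pm=0$ on the negative integers. The assumptions enter only through the following results of Borot, Bouttier and Guitter \cite{BBG} and Budd \cite{Bud}; see also \cite[Sec.~2--3]{BC}.
\begin{itemize}
\item[(F1)] We have $w(p)\sim\frac{c}{2\gamma\cos((1+\theta)\pi)}\,p^{-1-\theta}$ as $p\to\infty$, and $\gamma^pW^{(p)}_\bullet=h^-(p)$.
\item[(F2)] The measure $\nu$ is a centred probability on $\Z$, and $\sum_k\nu(k)h^\pm(p+k)=h^\pm(p)$ for $p\ge1$.
\end{itemize}
Set $f^\pm=h^\pm/w$. Then
\begin{equation}\label{eq:f}
f^-(p)=\E^{(p)}[|\map|],\qquad f^+(p)=2pf^-(p),\qquad f^\pm(p)\sim C_\pm\,p^{\omega_\pm}
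\end{equation}
for some constants $C_\pm>0$. Finally, we introduce
\[\sfc=\frac{\pi c}{\Gamma(1+\theta)\cos((1+\theta)\pi)},\qquad \sa=\frac12\Big(1+\sum_{k\ge0}(2k+1)\nu(k)\Big).\]
Thus $\nu(k)$ is equivalent to $\sfc$ times the density of $\Pi$ at $k$, as $k\to\pm\infty$.

\subsection{Peeling and martingales}

We use Budd's edge-peeling \cite{Bud}. The explored part of the map has holes, each of which is filled by a map with the same perimeter. The \emph{size} of a hole is half its perimeter, and a hole of size $0$ is a single vertex. At the start, only the root face is known and there is one hole, of size $\ell$.

A step consists in choosing an edge of some hole, as a function of the past, and revealing what lies behind it. Either a new face of degree $2k+2$ is attached to this edge, or the edge is glued to another edge of the same hole, which splits in two. In the second case the vertices of the filling map are shared between the two new filling maps. Because weights are multiplicative, under $\P^{(\ell)}$ the holes are at all times filled by independent Boltzmann maps. A step in a hole of size $p\ge1$ therefore has the transition probabilities
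\begin{equation}\label{eq:trans}
p\to p+k:\ \ \nu(k)\frac{w(p+k)}{w(p)}\quad(k\ge0),\qquad\qquad p\to(i,j):\ \ \gamma\frac{w(i)w(j)}{w(p)}\quad(i+j=p-1).
\end{equation}
Our last input is the description of the infinite map, for which we refer to \cite{Bud,Cur}.
\begin{itemize}
\item[(F3)] Under $\P^{(\ell)}_\infty$, exactly one hole is filled by an infinite map, and the others are filled by independent Boltzmann maps. For a step in the infinite hole, the probability of a given outcome in which the new infinite hole has size $p'$ is \eqref{eq:trans} multiplied by $f^+(p')/f^+(p)$.
\end{itemize}

For any non-negative function $h$ on $\Z$ which vanishes on the negative integers, \eqref{eq:trans} shows that a step in a hole of size $p$ satisfies
\begin{equation}\label{eq:onestep}
\E\Big[\sum_{\text{resulting holes}}\frac hw(\text{size})\Big]=\frac1{w(p)}\sum_{k\in\Z}\nu(k)h(p+k).
\end{equation}
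By (F2), the sum of $f^\pm(\text{size})$ over all holes is then a non-negative martingale, in any exploration under $\P^{(p)}$. Optional stopping and Doob's inequality, together with \eqref{eq:f}, give for every stopping time and all $z,K>0$
\begin{gather}
\E^{(p)}\Big[\sum_{\text{holes at the stopping time}}f^\pm(\text{size})\Big]\le f^\pm(p),\label{eq:stop}\\
\P^{(p)}(\text{some hole ever has size}\ge z)\le C(p/z)^{\omega_+},\label{eq:max}\\
\P^{(p)}\Big(\sup_{\text{steps}}\ \sum_{\text{holes}}(\text{size})^{\omega_-}\ge Kp^{\omega_-}\Big)\le C/K.\label{eq:doob}
\end{gather}

The next lemma is needed only for pointed maps. It also follows from the limit theorem for the volume in \cite[Sec.~3.3]{BC}, but a direct proof is short.

\begin{lemma}\label{lem:ui}
The densities $Z_\ell=|\map|/f^-(\ell)$ of $\P^{(\ell)}_\bullet$ with respect to $\P^{(\ell)}$ are uniformly integrable.
\end{lemma}

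\begin{proof}
Fix $K\ge1$, and peel the holes with size in $[1,K\ell]$ until none is left. Let $V$ be the number of holes of size $0$ so created. The other vertices lie in holes of size larger than $K\ell$, so \eqref{eq:f} and \eqref{eq:stop} give
\[\E^{(\ell)}[|\map|-V]\le \frac{f^+(\ell)}{2K\ell}=\frac{f^-(\ell)}K.\]
It thus suffices to show that $V/f^-(\ell)$ is bounded in $L^2$ for each fixed $K$.

Let $p_n$ be the size of the hole peeled at step $n$. Apply \eqref{eq:onestep} with $h=\one_{[0,\infty)}$. At step $n$, the sum of $1/w(\text{size})$ over all holes decreases in conditional mean by $\nu((-\infty,-p_n))/w(p_n)\ge p_n/C$. Hence
\[\E^{(\ell)}\Big[\sum_np_n\Big]\le C/w(\ell)\le C\ell^{\theta+1}.\]
Any two of the $V$ vertices are separated into different holes at some step. Since $\sum_ih^-(i)z^i=(1-z)^{-1/2}$, the mean number of ordered pairs of vertices separated by a step in a hole of size $p\le K\ell$ is
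\[2\sum_{i+j=p-1}\gamma\frac{w(i)w(j)}{w(p)}f^-(i)f^-(j)=\frac{2\gamma}{w(p)}\le C(K\ell)^\theta p .\]
Therefore $\E^{(\ell)}[V(V-1)]\le CK^\theta\ell^{2\theta+1}\le CK^\theta f^-(\ell)^2$.
\end{proof}

\subsection{Peeling by layers}\label{sec:layers}

The \emph{height} of a face is its distance to the root face in the dual map. The ball of radius $r$ consists of the faces at height at most $r$, glued along the edges which are incident to a face at height at most $r-1$. Let $\bL(r)=(L_1(r),L_2(r),\dots)$ be the ranked sequence of the sizes of its holes, completed with zeros.

To pass from radius $r$ to radius $r+1$, call \emph{old} ($\sO$) the edges of the holes of the ball of radius $r$, and \emph{new} ($\sN$) the edges of the faces revealed afterwards. Then peel old edges until none is left. We call this a \emph{layer}. The holes may be treated separately and in any order. In particular all the balls occur in a single exploration. Multiplying the factors in (F3), and summing over the position of the infinite hole, we see that
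\begin{equation}\label{eq:RN}
\frac{\d\P_\infty^{(\ell)}}{\d\P^{(\ell)}}=\frac1{f^+(\ell)}\sum_if^+(L_i(r))\qquad\text{on }\sigma(\bL(0),\dots,\bL(r)).
\end{equation}

We read the boundary of a hole as a word $\sN^g\sO^d$, and we always peel its last letter. A new face deletes this letter and adds new letters at the beginning of the word. A gluing deletes the last letter and one other letter, leaving a prefix and a suffix as the two new holes. In both cases the words keep the form $\sN^g\sO^d$. When $d=0$ the hole belongs to the next ball; all its letters are then declared old and the next layer begins.

We follow the \emph{locally largest} hole: at each splitting we keep the larger hole, and call the other one a \emph{daughter}. Each step is described by a \emph{mark} from the table below. The table also defines a probability $\mu$ on the marks and two integers $\alpha$ and $\beta$.
\[
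\begin{array}{c|l|c|c|c}
\text{mark}&\text{event}&\mu&\alpha&\beta\\ \hline
k\ge0&\text{a new face of degree }2k+2&\nu(k)&1&2k+1\\
(j,\mathrm{pre}),\ j\ge0&\text{the daughter is the prefix, of size }j&\frac12\nu(-j-1)&1&-2j-1\\
(j,\mathrm{suf}),\ j\ge0&\text{the daughter is the suffix, of size }j&\frac12\nu(-j-1)&2j+2&0
\end{array}
\]
The size changes from $p$ to $p'=p+(\beta-\alpha)/2$. A mark is \emph{allowed} if it is a face, or if $j<p'$, or if it is $(j,\mathrm{pre})$ with $j=p'$; the last case breaks ties. Every outcome corresponds to exactly one allowed mark, and by \eqref{eq:trans} the probability of this mark is
\begin{equation}\label{eq:mark}
\mu(\text{mark})\,\frac{w(p')}{w(p)}.
\end{equation}
Under $\mu$, the variable $(\beta-\alpha)/2$ has the centred law $\nu$, and $\E[\alpha+\beta]=1+\sum_{k\ge0}(2k+1)\nu(k)$. Hence $\E[\alpha]=\E[\beta]=\sa$.

Given a sequence of marks, let $A_n$ and $B_n$ be the sums of the first $n$ values of $\alpha$ and of $\beta$, and set
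\begin{equation}\label{eq:D}
D(g,d)=\min\Big\{n\ge0:\ A_n+\max_{0\le i\le n}(-g-B_i)_+\ge d\Big\}.
\end{equation}
Note that $D(g,d)\le d$, because $\alpha\ge1$.

\begin{lemma}\label{lem:layer}
\begin{enumerate}
\item[(i)] Starting from the word $\sN^g\sO^d$, the locally largest hole completes the current layer in exactly $D(g,d)$ steps.
\item[(ii)] If the marks are independent with law $\mu$, then $\E|\sa D(0,d)-d|=o(d)$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider one step from a word with $g$ new letters and at least one old letter. A face adds $2k+1$ new letters. The mark $(j,\mathrm{pre})$ removes the first $2j+1$ letters and the last one. The mark $(j,\mathrm{suf})$ removes the last $2j+2$ letters. In all three cases the number of new letters becomes $\min\{(g+\beta)_+,2p'\}$, and the layer is complete if and only if $(g+\beta)_+\ge2p'$.

The layer therefore ends when the solution of Lindley's recursion $g_n=(g_{n-1}+\beta_n)_+$, with $g_0=g$, first reaches or exceeds the perimeter $g+d+B_n-A_n$. This solution is $g_n=g+B_n+\max_{i\le n}(-g-B_i)_+$, which gives \eqref{eq:D}.

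(ii) Let $\Delta=\max_{n\le d}|A_n-\sa n|+\max_{n\le d}|B_n-\sa n|$. For $n\le d$ we have $\max_{i\le n}(-B_i)_+\le\max_{i\le d}|B_i-\sa i|$, since $\sa>0$. So when $g=0$, the quantity compared with $d$ in \eqref{eq:D} is within $\Delta$ of $\sa n$. Taking $n=D(0,d)$ and $n=D(0,d)-1$ yields
\[|\sa D(0,d)-d|\le\Delta+\sa.\]
Finally $\Delta/d\to0$ almost surely by the law of large numbers. The convergence holds in $L^1$, because $\Delta/d$ is dominated by an average of integrable i.i.d.\ variables.
\end{proof}

\section{Scaling limit of the locally largest cycle}

In this section we follow a single cycle. The natural units for the number of steps and for the number of layers are
\[n_\ell=\frac{\ell^\theta}{\sfc}\qquad\text{and}\qquad r_\ell=\frac{\sa\,n_\ell}{2\ell}=\frac{\sa}{2\sfc}\,\ell^{\theta-1}.\]

Start from a hole of size $p_\ell$, with an arbitrary word $\sN^g\sO^d$, filled by a Boltzmann map. Let $P_n$ be the size of the locally largest hole after $n$ steps. Let $T_0\le T_1\le\cdots$ be the steps at which it completes its successive layers, with $T_0=0$ if $d=0$. Once $P$ has reached $0$, both sequences stay constant. We put
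\[X^\ell(t)=\ell^{-1}P_{T_{\lfloor tr_\ell\rfloor}},\qquad t\ge0.\]
Rank the daughters of positive size by decreasing size, breaking ties chronologically. If the $i$-th one is created at step $n$, set
\[y_i^\ell=\frac{\text{its size}}\ell,\qquad\sigma_i^\ell=\frac{\#\{r:T_r<n\}}{r_\ell},\qquad z_i^\ell=X^\ell(\sigma_i^\ell-)-X^\ell(\sigma_i^\ell),\]
with $X^\ell(0-)=X^\ell(0)$. If there is no $i$-th daughter, these three numbers are $0$. We call $(X^\ell,(y_i^\ell,\sigma_i^\ell,z_i^\ell)_{i\ge1})$ the \emph{record} of the hole.

\begin{proposition}\label{prop:cell}
Suppose that $p_\ell/\ell\to x>0$. Whatever the initial words, the record converges in distribution, for the product topology, to $(X,(y_i,\sigma_i,y_i)_{i\ge1})$ under $P_x$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,x)$, and recall $\Upsilon$, $\tau$, $I$ and $G$ from Lemma~\ref{lem:density}.

\smallskip\noindent\emph{Step 1: the clock for independent marks.}
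Take the marks to be independent with law $\mu$, and let $S_n=p_\ell+(B_n-A_n)/2$. This is a centred random walk with step law $\nu$. By the stable invariance principle and our choice of $\sfc$, the process $S^\ell(t)=S_{\lfloor tn_\ell\rfloor}/\ell$ converges in distribution to $\Upsilon$. By Skorokhod's representation theorem we may assume that the convergence is almost sure.

Put $\bar S_n=S_n\vee\lceil\eps\ell\rceil$. Define stopping times by $T_0=D(g,d)$ and $T_{r+1}-T_r=D(0,2\bar S_{T_r})$, the latter being computed from the marks after step $T_r$. We claim that
\begin{equation}\label{eq:clock}
\Theta_\ell(t):=T_{\lfloor tr_\ell\rfloor}/n_\ell\longrightarrow I^{-1}(t)\qquad\text{locally uniformly, in probability.}
\end{equation}
Let $I_\ell$ be the continuous function which vanishes on $[0,T_0/n_\ell]$ and has slope $\ell/\bar S_{T_r}$ on $[T_r/n_\ell,T_{r+1}/n_\ell]$. Then
\[I_\ell(\Theta_\ell(t))=\frac1{r_\ell}\sum_{r<\lfloor tr_\ell\rfloor}\frac{\sa\,(T_{r+1}-T_r)}{2\bar S_{T_r}}.\]
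By the strong Markov property and Lemma~\ref{lem:layer}(ii), each term of this sum tends to $1$ in $L^1$, uniformly in $r$. Hence $I_\ell(\Theta_\ell(t))\to t$ locally uniformly, in probability.

On the other hand $T_0\le2p_\ell$, $T_{r+1}-T_r\le2\bar S_{T_r}$ and $\ell=o(n_\ell)$. The mesh of the subdivision $(T_r/n_\ell)_r$ therefore tends to $0$ on bounded intervals. So the slope of $I_\ell$, which is at most $1/\eps$, converges to $1/(\Upsilon\vee\eps)$ at every positive continuity time of $\Upsilon$. Thus $I_\ell\to I$ locally uniformly, and \eqref{eq:clock} follows.

\smallskip\noindent\emph{Step 2: the stopped record.}
Let $\tau_\ell=\min\{n:S_n<\eps\ell\}$. The \emph{stopped record} is defined as the record, except that the size is frozen at step $\tau_\ell$ and later daughters are ignored. For $\eps$ outside a countable set, $\tau_\ell/n_\ell\to\tau$ and $S^\ell(\cdot\wedge\tau_\ell/n_\ell)\to\Upsilon(\cdot\wedge\tau)$ almost surely \cite[Sec.~VI.2--3]{JS}. Composition is continuous when the limiting time change is continuous and strictly increasing \cite[Theorem 13.2.2]{Whi}. By \eqref{eq:clock}, the path of the stopped record thus converges in probability to $\Upsilon(I^{-1}(\cdot)\wedge\tau)$.

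The $i$-th largest negative jump of the stopped walk and its rescaled time converge to those of $\Upsilon(\cdot\wedge\tau)$; denote the latter by $-y$ and $s$. The daughter created by a jump $-j-1$ has size $j$, so $y_i^\ell\to y$. The layer containing this jump shrinks to the point $s$, so $\sigma_i^\ell\to I(s)$ by \eqref{eq:clock}. For the same reason, the increment of the stopped rescaled walk over this layer tends to $-y$, that is, $z_i^\ell\to y$.

\smallskip\noindent\emph{Step 3: change of measure.}
The factors in \eqref{eq:mark} telescope. Up to its first passage below $\eps\ell$, the marks of the true locally largest hole thus have density
\[\one\{\text{the first $\tau_\ell$ marks are allowed}\}\ \frac{w(S_{\tau_\ell})}{w(p_\ell)}\]
with respect to independent marks. By Lemma~\ref{lem:layer}(i), its stopped record is the same function of the marks as in Step 2. On the event in the indicator, $S_{\tau_\ell}\ge(\eps\ell-1)/2$. By (F1), the density is therefore bounded uniformly in $\ell$. It converges almost surely to $\one_G(\Upsilon(\tau)/x)^{-\theta-1}$, because no jump of $\Upsilon$ exactly halves its value. Lemma~\ref{lem:density} now shows that the true stopped record converges in distribution to the record of $X$ stopped on entering $(0,\eps)$.

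\smallskip\noindent\emph{Step 4: removing the stopping.}
Let $\delta>\eps$. By \eqref{eq:max}, outside an event of probability at most $C(\eps/\delta)^{\omega_+}$, no hole descending from the one present at step $\tau_\ell$ has size $\delta\ell$ or more. Stopping then changes the path by at most $\delta$. It does not affect the daughters of size at least $\delta\ell$, except that their $z_i^\ell$ may change by at most $\delta$. In the limit, all the $y_i$ are positive, and the stopped record of $X$ tends to its full record as $\eps\to0$. We conclude with the usual approximation theorem \cite[Theorem 3.2]{Bil}.
\end{proof}

\section{Slicing at heights}

We can now state and prove the main result.

\begin{theorem}[{\cite[Theorem 6.8]{BBCK} for $q=\theta+3/2$}]\label{thm:main}
Let $\mathbf q$ be admissible, critical and non-generic, with $q_k\sim c\gamma^{k-1}k^{-1-\theta}$ and $\theta\in(1,3/2)$, and let $q>\theta+1/2$. Under $\P^{(\ell)}$, $\P^{(\ell)}_\infty$ and $\P^{(\ell)}_\bullet$, we have
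\[\Big(\frac1\ell\,\bL\big(\lfloor\ell^{\theta-1}t\rfloor\big):t\ge0\Big)\ \xrightarrow[\ell\to\infty]{(d)}\ \Big(\bX\Big(\frac{2\sfc}{\sa}\,t\Big):t\ge0\Big),\]
where $\bX$ has law $\P_1$, $\P_1^+$ and $\P_1^-$ respectively. The convergence holds in the space of c\`adl\`ag functions with values in $\ell^\downarrow_q$, for the $J_1$ topology.
\end{theorem}

\begin{remark}
In the version of \cite{BBCK} that we used, the time constant is printed as $\sfc/\sa$, with the same $\sfc$ and $\sa$ as here. A factor $2$ is missing there. Indeed $\sa$ counts edges per step, while a cycle of half-length $p$ has $2p$ edges, so that by Lemma~\ref{lem:layer} a layer takes about $2p/\sa$ steps.
\end{remark}

Set $\bL^\ell(t)=\ell^{-1}\bL(\lfloor tr_\ell\rfloor)$. The theorem says that $\bL^\ell$ converges to $\bX$.

\subsection{The discrete cell system and the cutoff}

We work under $\P^{(\ell)}$. The cell $\varnothing$ is the locally largest hole started from the initial hole, to which we give the word $\sN^{2\ell}$ so that $T_0=0$. The cell $ui$ is the locally largest hole started from the $i$-th daughter of the cell $u$, with the word it has when it is created.

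Let $\ell x_u^\ell$ be the initial size of the cell $u$, and let $\cX_u^\ell$ be the path in its record, extended by $0$ to negative times. Both are $0$ if the cell does not exist. Put $b_\varnothing^\ell=0$ and $b_{ui}^\ell=b_u^\ell+\sigma_i^\ell$, where $\sigma_i^\ell$ is read in the record of $u$. A daughter first appears in the ball which ends the layer of her creation. Hence $\bL^\ell(t)$ is the decreasing rearrangement of $(\cX_u^\ell(t-b_u^\ell))_{u\in\U}$. Let $\bL^{\ell,k}(t)$ be the rearrangement of the subfamily indexed by $\U_k$.

\begin{lemma}\label{lem:finite}
For every $k$, the pair $(\bL^{\ell,k},(x_u^\ell)_{u\in\U})$ converges in distribution to $(\bX^k,(\cX_u(0))_{u\in\U})$.
\end{lemma}

\begin{proof}
Given the cells of generation at most $n$, those of generation $n+1$ start from holes filled by independent Boltzmann maps. Proposition~\ref{prop:cell} allows arbitrary words and arbitrary convergent initial sizes. By induction on the generation, it therefore gives the joint convergence of all the records in the product topology. We may assume that this convergence is almost sure. Then each shifted path $\cX_u^\ell(\cdot-b_u^\ell)$ converges to $\cX_u(\cdot-b_u)$.

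To obtain the convergence of the vector of these paths for $u\in\U_k$, it suffices to find, for each $t>0$, times $t_\ell\to t$ at which the jumps of all the coordinates converge to the limiting jumps at $t$ \cite[Proposition VI.2.2]{JS}. This is automatic when at most one limiting coordinate jumps at $t$. Now $X$ has no fixed jump time and the cells are conditionally independent. So almost surely, the only simultaneous jumps are those of a mother $u$ and her daughter $ui$ at time $b_{ui}$.

In that case take $t_\ell=b_{ui}^\ell$. The two discrete jumps are $-z_i^\ell$ and $\cX^\ell_{ui}(0)$, and they tend to $-\cX_{ui}(0)$ and $\cX_{ui}(0)$, as required. The lemma follows by continuity of the rearrangement.
\end{proof}

\begin{lemma}\label{lem:cutoff}
For every $q>\omega_-$ and $\delta>0$,
\[\lim_{k\to\infty}\limsup_{\ell\to\infty}\ \P^{(\ell)}\Big(\sup_{t\ge0}\|\bL^\ell(t)-\bL^{\ell,k}(t)\|_q>\delta\Big)=0.\]
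\end{lemma}

\begin{proof}
Let $Q_k^\ell=\sup_{u\notin\U_k}\sup_s\cX_u^\ell(s)$. Since rearrangement is a contraction,
\[\|\bL^\ell(t)-\bL^{\ell,k}(t)\|_q^q\le (Q_k^\ell)^{q-\omega_-}\,\|\bL^\ell(t)\|_{\omega_-}^{\omega_-}.\]
By \eqref{eq:doob}, the supremum over $t$ of the last factor is tight. So we only need to show that $Q_k^\ell$ is small.

Explore the cells of $\U_k$ completely, mothers before daughters. The remaining holes are labelled by the set $\partial\U_k$ of those $u\notin\U_k$ whose mother is in $\U_k$. Let $\eta_k^\ell=\max_{u\in\partial\U_k}x_u^\ell$. Apply \eqref{eq:max} in each remaining hole, and then use $\omega_+=\omega_-+1$ and \eqref{eq:stop}. For all $\eta,\delta>0$ we get
\[\P^{(\ell)}(Q_k^\ell\ge\delta)\le\P^{(\ell)}(\eta_k^\ell\ge\eta)+\frac{C\eta}{\delta^{\omega_+}}\,\E^{(\ell)}\Big[\sum_{u\in\partial\U_k}(x_u^\ell)^{\omega_-}\Big]\le\P^{(\ell)}(\eta_k^\ell\ge\eta)+\frac{C\eta}{\delta^{\omega_+}}.\]
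Daughters are ranked by size, so $\eta_k^\ell$ is a maximum over a fixed finite set of labels. By Lemma~\ref{lem:finite} it converges in distribution to $\max_{u\in\partial\U_k}\cX_u(0)$, which tends to $0$ as $k\to\infty$ by \eqref{eq:summable}. It remains to let $\ell\to\infty$, then $k\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{Finite maps.} Recall that $\bX^k\to\bX$ uniformly. The convergence under $\P^{(\ell)}$ thus follows from Lemmas~\ref{lem:finite} and~\ref{lem:cutoff} and from \cite[Theorem 3.2]{Bil}.

\medskip
For the other two laws, lower bounds are enough. Indeed, probability measures $\rho_\ell$ converge weakly to a probability measure $\rho$ as soon as $\liminf\rho_\ell(F)\ge\rho(F)$ for every Lipschitz function $F$ with values in $[0,1]$: apply the inequality to $1-F$ as well.

\paragraph{Infinite maps.} Fix $t>0$, and let $F$ be such a function of the path restricted to $[0,t]$. We use \eqref{eq:RN}, then the convergence under $\P^{(\ell)}$ together with \eqref{eq:f} and Fatou's lemma, and finally Lemma~\ref{lem:plus}:
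\[\liminf_{\ell\to\infty}\E_\infty^{(\ell)}[F(\bL^\ell)]=\liminf_{\ell\to\infty}\E^{(\ell)}\Big[F(\bL^\ell)\sum_i\frac{f^+(L_i(\lfloor tr_\ell\rfloor))}{f^+(\ell)}\Big]\ge\mathcal E\big[F(\bX)M^+(t)\big]=\mathcal E^+[F(\bX)].\]
This gives the convergence on $[0,t]$ for every $t$. By Lemma~\ref{lem:plus}, $\bX$ is still c\`adl\`ag without fixed jump times under $\mathcal P^+$, so the convergence holds on $\R_+$.

\paragraph{Pointed maps.} Let $J$ be a finite set of labels of generation $k+1$. Given the discrete cells of generation at most $k$, the holes labelled by $J$ are filled by Boltzmann maps whose vertex sets are disjoint. The conditional mean of $Z_\ell$ is therefore at least
\[\sum_{u\in J}\one_{x_u^\ell>0}\,\frac{f^-(\ell x_u^\ell)}{f^-(\ell)}.\]
By Lemma~\ref{lem:finite} and \eqref{eq:f}, this sum converges in distribution to $\sum_{u\in J}\cX_u(0)^{\omega_-}$, jointly with $\bL^{\ell,k}$. Apply Jensen's inequality and Fatou's lemma, and let $J$ increase to $\N^{k+1}$. For $K>0$ and for $F$ Lipschitz with values in $[0,1]$, we obtain
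\begin{align}
\mathcal E\big[(\cM^-(k)-K)_+\big]&\le\sup_\ell\E^{(\ell)}\big[(Z_\ell-K)_+\big],\label{eq:p1}\\
\mathcal E\big[F(\bX^k)\cM^-(k)\big]&\le\liminf_{\ell\to\infty}\E^{(\ell)}\big[F(\bL^{\ell,k})Z_\ell\big].\label{eq:p2}
\end{align}
By \eqref{eq:p1} and Lemma~\ref{lem:ui}, the martingale $\cM^-$ is uniformly integrable, and so $\mathcal P^-=\cM^-(\infty)\cdot\mathcal P$. The left-hand side of \eqref{eq:p2} thus equals $\mathcal E^-[F(\bX^k)]$, which tends to $\mathcal E^-[F(\bX)]$ as $k\to\infty$. On the right-hand side, Lemmas~\ref{lem:ui} and~\ref{lem:cutoff} allow us to replace $\bL^{\ell,k}$ by $\bL^\ell$, with an error which vanishes as $k\to\infty$. Hence
\[\liminf_{\ell\to\infty}\E_\bullet^{(\ell)}[F(\bL^\ell)]\ge\mathcal E^-[F(\bX)],\]
and the proof is complete.\qed

\end{document}
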